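# The depth of vacuum modules over affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V^k$ be the vacuum module of non-critical level over the affinization of a basic Lie superalgebra. We prove that its Jantzen filtration is finite, compute its depth exactly, and show that its last nonzero term is the unique minimal nonzero submodule. The irreducibility criterion of Gorelik–Kac and Hoyt–Reif is the case of depth zero. In positive defect we find all levels at which the maximal submodule of $V^k$ is irreducible. This solves the problem posed by Hoyt and Reif and completes the classification of simple universal minimal $W$-algebras.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra or one of the simple superalgebras $\mathfrak{sl}(m|n)$, $\mathfrak{psl}(n|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$. Fix a non-degenerate even invariant form, and let $2h^\vee$ be the Casimir eigenvalue on $\mathfrak g$. Let $V=V^k$ be the vacuum $\hat{\mathfrak g}$-module of level $k$, and let $L_k$ be its irreducible quotient.

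At the critical level $k=-h^\vee$, the module $V^k$ has infinite length (see [GK3]). We therefore assume
$$\kappa:=k+h^\vee\neq0 .$$

Let $\Delta=\Delta_{\bar0}\sqcup\Delta_{\bar1}$ be the set of roots and $p$ the parity. For $\mathfrak{psl}(n|n)$ we use the roots and the root-lattice grading of $\mathfrak{gl}(n|n)$. For a non-isotropic root $\alpha$ put
$$\langle\nu,\alpha^\vee\rangle=\frac{2(\nu,\alpha)}{(\alpha,\alpha)},\qquad \kappa_\alpha=\frac{2\kappa}{(\alpha,\alpha)} .$$
Define
$$\Delta_\kappa=\{\alpha\in\Delta_{\bar0}:\kappa_\alpha\in\mathbb Q_{>0}\}.$$
This is a union of irreducible components of $\Delta_{\bar0}$.

### Known results

Suppose $\mathfrak g$ has positive defect, that is, it has isotropic roots.

* $V^k$ is irreducible if and only if $\Delta_\kappa=\emptyset$. This is due to Gorelik and Kac [GK1] in defect one and to Hoyt and Reif [HR] in general.
* Hoyt and Reif asked whether the maximal submodule of $V^k$ is irreducible when $k\in\mathbb Z_{\ge0}$. Here the form is normalized by $(\theta,\theta)=2$ for an even highest root $\theta$.
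* The best answer I know of is due to Gorelik and Kac [GK3]. It is yes if $\pm\theta$ are the only even roots of positive square length and $k\ge\frac52-2h^\vee$, and no in many other cases. Their list of open cases includes small $k$ in the first situation. It also includes all non-critical $k\in\mathbb Z_{\ge0}$ for $\mathfrak{sl}(m|n)$ with $2<m<n$ and for similar orthosymplectic families.
* For $\mathfrak{sl}(2|1)$ at admissible levels, the maximal submodule is generated by one singular vector [GK4].

In defect zero the irreducibility criterion is in [GK1]. For Lie algebras, generators of the maximal submodule were recently found in [JSW] using Kazhdan–Lusztig theory. Our proof of Theorem A covers defect zero, but the claim of novelty concerns positive defect.

### New results

Fix positive roots $\Delta^+$, with Weyl vector $\rho$, and set
$$D=\frac{\prod_{\alpha\in\Delta_{\bar0}^+}(e^{\alpha/2}-e^{-\alpha/2})}{\prod_{\beta\in\Delta_{\bar1}^+}(e^{\beta/2}+e^{-\beta/2})}.$$
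For non-isotropic $\alpha$, let $D_\alpha(v)$ be obtained from $D$ by the substitution $e^\nu\mapsto v^{\langle\nu,\alpha^\vee\rangle}e^\nu$.

For even $\alpha$ put $\eta_\alpha=\frac12$ if $\alpha/2$ is a root, and $\eta_\alpha=0$ otherwise. For $\alpha\in\Delta_\kappa$ let $u_\alpha$ be the denominator of $\kappa_\alpha+\eta_\alpha$, and define the Laurent series in $q$
$$\Theta_\alpha=\sum_{l\in u_\alpha\mathbb Z}q^{\kappa_\alpha l^2}e^{\kappa_\alpha l\alpha}\,\frac{D_\alpha(q^l)}{D}.$$

Let $S$ be the standard maximal isotropic set of roots. It is $\{\varepsilon_i-\delta_i\}$ in the classical series, one isotropic root for the exceptional superalgebras, and empty in defect zero. The roots orthogonal to $S$ are $\pm S$ together with the following system $\Delta'$ of non-isotropic roots.

| $\mathfrak g$ | $\Delta'$ |
|---|---|
| defect zero | $\Delta$ |
| $\mathfrak{sl}(m\vert n)$ | roots of $\mathfrak{gl}_{\lvert m-n\rvert}$ |
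| $\mathfrak{osp}(m\vert 2n)$ | roots of $\mathfrak{osp}(m-2s\vert 2n-2s)$, where $s=\min(\lfloor m/2\rfloor,n)$ |
| $\mathfrak{psl}(n\vert n)$, $D(2,1;a)$ | $\emptyset$ |
| $G(3)$ | a long $A_1$ in $G_2$ |
| $F(4)$ | a long $A_2$ in $B_3$ |

Let $\rho'$ be the Weyl vector of $\Delta'_+=\Delta'\cap\Delta^+$. Let $V^k=F^0\supset F^1\supset\cdots$ be the Jantzen filtration; $F^1$ is the maximal proper submodule.

**Theorem A.** *Let $k\ne-h^\vee$.*

1. *The Jantzen filtration is finite. Its depth $d=\max\{i:F^i\neq0\}$ is*
$$d=|\Delta_\kappa^+|-\sum_{\substack{\alpha\in\Delta'_+\\ (\rho',\alpha)\in\kappa\mathbb Z_{>0}}}(-1)^{p(\alpha)}.$$
2. *$F^d$ is irreducible and is contained in every nonzero submodule of $V^k$.*
3. $\displaystyle\sum_{i=1}^d\operatorname{ch}(V^k/F^i)=\operatorname{ch}V^k\cdot\sum_{\alpha\in\Delta_\kappa^+}\Theta_\alpha.$

For example, take $\mathfrak{sl}(m|n)$ with the supertrace form and $\kappa=a/b>0$ in lowest terms. Then
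$$d=\binom m2-\#\{(i,j):1\le i<j\le m-n,\ a\mid j-i\}.$$

**Theorem B.** *Let $\mathfrak g$ have positive defect and let $k\neq-h^\vee$.*

1. *If $\Delta_\kappa=\emptyset$, then $V^k$ is irreducible.*
2. *If $\Delta_\kappa=\{\pm\alpha\}$, then $V^k$ has length two, and $\operatorname{ch}L_k=\Theta_\alpha\operatorname{ch}V^k$.*
3. *In all other cases the maximal submodule of $V^k$ is nonzero and reducible.*

The main theorem of [HR], which we do not use, separates case 1 from cases 2 and 3. Theorem B also separates case 2 from case 3, at every level, integral or not. Case 2 occurs for $\mathfrak{sl}(2|n)$, $\mathfrak{psl}(2|2)$, $\mathfrak{osp}(m|2)$, $\mathfrak{osp}(3|2n)$, $D(2,1;a)$, $F(4)$ and $G(3)$. Its character formula is of Kac–Wakimoto type; see [GK2, GK4] for known cases. We do not compute the composition length in case 3.

**Corollary C.** *Let $\mathfrak g$ have positive defect, let $\theta$ be an even highest root with $(\theta,\theta)=2$, and let $k\in\mathbb Z_{\ge0}\setminus\{-h^\vee\}$. The following are equivalent:*

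* *the maximal submodule of $V^k$ is irreducible;*
* *the universal minimal $W$-algebra $W^k(\mathfrak g,f_\theta)$ is simple;*
* *$k>-h^\vee$, and $\pm\theta$ are the only even roots of positive rational square length.*

This settles all the open cases of [GK3]. The explicit list is in Section 7.

The proof of Theorem A has three steps. The character of any nonzero submodule is asymptotic to $\operatorname{ch}V$ as $q\to1$, so the depth is a limit of the normalized Jantzen sum (Section 3). That sum differs from an explicit theta series by a rational function (Section 4). Both have exponentially accurate asymptotics, which forces the rational function to be constant (Section 5).

## 2. Notation and the sum formula

Let $\Lambda$ be the root lattice; parity extends to a homomorphism $p:\Lambda\to\mathbb Z/2$. Let $W$ be the Weyl group of $\Delta_{\bar0}$. Then $wD=\det(w)D$ for $w\in W$. An odd non-isotropic root is half of an even root.

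For even $\alpha$ we have $\langle\Lambda,\alpha^\vee\rangle\subset\mathbb Z$ and
$$\langle\rho,\alpha^\vee\rangle\in\eta_\alpha+\mathbb Z. \tag{1}$$
Indeed, modulo $2$, the number $2\langle\rho,\alpha^\vee\rangle$ is the sum of the positive values of $\langle\beta,\alpha^\vee\rangle$ over odd roots $\beta$. The involution $-s_\alpha$ pairs off these roots, except for $\beta=\alpha/2$.

Let $\mathcal R$ be the ring of sums $\sum_{\nu\in\frac12\Lambda}c_\nu e^\nu$ with $c_\nu\in\mathbb Z$, supported in finitely many sets $\lambda-\mathbb Z_{\ge0}\Delta^+$. It is a domain, and so is its reduction modulo any prime. Let $\mathcal K$ be its fraction field. From now on, $D=\sum c_\nu e^\nu$ denotes the expansion of $D$ in $\mathcal R$.

Fix a non-isotropic root $\alpha$ and write $n_\gamma=\langle\gamma,\alpha^\vee\rangle$. We use three expansions of $D_\alpha(v)$:

* $D_\alpha[j]=\sum_{\langle\nu,\alpha^\vee\rangle=j}c_\nu e^\nu$;
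* $D^\infty_\alpha[j]$, the coefficient of $v^j$ in the expansion at $v=\infty$;
* $D^0_\alpha[j]$, the coefficient of $v^j$ in the expansion at $v=0$.

Each lies in $\mathcal R$ and involves only $e^\nu$ with $\langle\nu,\alpha^\vee\rangle=j$. Each is zero unless $j\in\langle\rho+\Lambda,\alpha^\vee\rangle$. All three satisfy
$$B_\alpha(v)\sum_jD^{*}_\alpha[j]v^j=e^\rho v^{\langle\rho,\alpha^\vee\rangle}\prod_{\gamma\in\Delta^+_{\bar0}}(1-v^{-n_\gamma}e^{-\gamma}),
\qquad B_\alpha(v):=\prod_{\beta\in\Delta^+_{\bar1}}(1+v^{-n_\beta}e^{-\beta}). \tag{2}$$
Fix $N\ge0$ such that, for all $\alpha$, we have $D_\alpha^\infty[j]=0$ for $j>N$ and $D^0_\alpha[j]=0$ for $j<-N$.

With $z_\mu=(-1)^{p(\mu)}e^{-\mu}$ we also have
$$\frac{D_\alpha(v)}{D}=\prod_{\gamma\in\Delta,\ n_\gamma>0}\left(\frac{v^{n_\gamma/2}-z_\gamma v^{-n_\gamma/2}}{1-z_\gamma}\right)^{(-1)^{p(\gamma)}}. \tag{3}$$

Identify every $V^k$ with $U(t^{-1}\mathfrak g[t^{-1}])$. It is graded by degree, with $\deg at^{-n}=n$, and by $\Lambda$. For a graded subquotient $M$ put $\operatorname{ch}M=\sum\dim M_{n,\mu}\,q^ne^\mu$.

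The invariant bilinear form $\langle\,,\rangle_k$, normalized on the vacuum, pairs $V_{n,\mu}$ with $V_{n,-\mu}$ and is polynomial in $k$. By definition,
$$F^i=\{w(0): w(x)\in V[x],\ \langle w(x),V\rangle_{k+x}\subset x^i\mathbb C[x]\}.$$
We use the following standard properties [J, GK1]. The $F^i$ are graded submodules. Each $F^i/F^{i+1}$ carries a non-degenerate invariant form. The determinant of the pairing on $V_{n,\mu}$ vanishes at $k$ to order $\sum_{i\ge1}\dim F^i_{n,\mu}$.

Put $\sigma_\alpha(r)=(-1)^{(r+1)p(\alpha)}$, let $\mathfrak h$ be the Cartan subalgebra, and define
$$J=J_k=\frac{\sum_{i\ge1}\operatorname{ch}F^i}{\operatorname{ch}V}\in q\,\mathbb Z[\Lambda][[q]],$$
$$\psi_r=\dim\mathfrak h+\sum_{\alpha\in\Delta}\sigma_\alpha(r)e^{r\alpha},\qquad \Psi=\sum_{l,r\ge1}q^{lr}\psi_r .$$
For isotropic $\beta$ put $E_\beta(l)=\sum_{(\nu,\beta)=\kappa l}c_\nu e^\nu$.

The next lemma is the sum formula of [GK1]. We recall its proof because we need the last two assertions.

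**Lemma 1.** *We have $DJ=\sum_{l,r\ge1}q^{lr}a(l,r)$, where*
$$a(l,r)=\sum_{(\alpha,\alpha)\ne0}\sigma_\alpha(r)e^{r\alpha}D_\alpha[\kappa_\alpha l-r]+\sum_{(\beta,\beta)=0}(-1)^{r+1}e^{r\beta}E_\beta(l)$$
*and the sums run over $\Delta$. For fixed $r$, we have $a(l,r)=0$ for large $l$. Moreover, $\sum_{i\ge1}\operatorname{ch}F^i\le\Psi\operatorname{ch}V$ coefficientwise.*

*Proof.* The pairing of PBW monomials of lengths $s,s'$ has degree at most $(s+s')/2$ in $k$. The coefficient of $k^{(s+s')/2}$ is the pairing obtained by making $\mathfrak g$ abelian, which is non-degenerate. So the degree of the determinant on $V_{n,\mu}$ is the sum of the lengths of the PBW monomials in $V_{n,\mu}$. These degrees have generating function $\Psi\operatorname{ch}V$. Counting zeros gives the inequality, and also
$$\sum_{k\in\mathbb C}J_k=\Psi,$$
where finitely many $k$ contribute in each degree.

At any level, $\operatorname{ch}F^i$ is a locally finite integer combination of characters of Verma modules with the same Casimir eigenvalue as $V$, as in [K, §9.8]. The Verma characters have the form $q^ne^\lambda D^{-1}\operatorname{ch}V$. Hence every monomial $q^ne^\lambda$ of $DJ_k$ satisfies
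$$(\lambda,\lambda)-(\rho,\rho)=2(k+h^\vee)n. \tag{4}$$
The same argument for $V$ itself gives $(\nu,\nu)=(\rho,\rho)$ whenever $c_\nu\ne0$.

For $n\geq1$, equation (4) determines $k$. So $DJ_k$ is exactly the part of $D\Psi$ satisfying (4). For $n=lr$ and $\lambda=\nu+r\alpha$, it reads $(\nu,\alpha)+\frac r2(\alpha,\alpha)=\kappa l$. The term $\dim\mathfrak h$ does not contribute, since $\kappa\ne0$. This gives the formula.

Finally, $(\lambda,\lambda)$ takes finitely many values on the support of $D\sum_{r\mid n}\psi_r$, for each $n$. By induction the same holds for each $D\psi_r$. Since $a(l,r)$ is the part of $D\psi_r$ with $(\lambda,\lambda)-(\rho,\rho)=2\kappa lr$, it vanishes for large $l$. ∎

## 3. Nonzero submodules have density one

Let $\xi\in\operatorname{Hom}(\Lambda,\mathbb R)$ satisfy $|\gamma(\xi)|<1$ for all roots $\gamma$. For $\epsilon>0$ we evaluate characters at
$$q=\exp(-\epsilon),\qquad e^\nu=\exp(\epsilon\,\nu(\xi)). \tag{5}$$
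Call a function of $\epsilon$ *negligible* if it is $O(\exp(-c/\epsilon))$ as $\epsilon\to0^+$, for some $c>0$.

By the Sugawara construction, every submodule of $V$ is graded by degree and is stable under the translation operator $L_{-1}$.

**Lemma 2.** *Let $I\ne0$ be a submodule of $V$. Suppose that $I$ is $\Lambda$-graded or that $\xi=0$. Then $1-\operatorname{ch}I/\operatorname{ch}V$ is negligible.*

*Proof.* We may assume $I\neq V$. For the PBW filtration, $\operatorname{gr}V$ is the free supercommutative algebra on the variables $a^{(i)}=i!\,at^{-i-1}$. Here $i\ge0$ and $a$ runs over a weight basis of $\mathfrak g$. Call $i$ the *order* of $a^{(i)}$.

The ideal $\operatorname{gr}I$ is stable under the derivation $\partial a^{(i)}=a^{(i+1)}$. Choose a nonzero $f\in\operatorname{gr}I$ that is homogeneous of polynomial degree $m\ge1$ and total order $w$. If $I$ is $\Lambda$-graded, choose $f$ to be a weight vector.

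*Step 1: derivatives of $f$ contain monomials in variables of high order.* Identify polynomials of degree $m$ with supersymmetric tensors in $\mathfrak g^{\otimes m}[x_1,\dots,x_m]$, by $a^{(i)}\leftrightarrow ax^i$. Then $\partial$ is multiplication by $x_1+\dots+x_m$.

Write $f=\sum_{|b|=w}f_bx^b$ in multi-index notation. For $|c|=n+w$, the coefficient of $x^c$ in $\partial^nf$ is
$$\frac{n!}{c!}\sum_bf_b\prod_{i=1}^m c_i(c_i-1)\cdots(c_i-b_i+1).$$
The sum is a nonzero polynomial in $c$ of degree $w$. For any $M\ge w$, it is therefore nonzero at some point of $\{M,\dots,M+w\}^m$. So some $\partial^nf$ has total order at most $m(M+w)$ and contains a monomial all of whose variables have order at least $M$.

*Step 2: leading monomials with disjoint supports.* List the variables by non-decreasing order. Define the leading monomial of a polynomial to be the one with the lexicographically smallest exponent vector. The leading monomial of the above $\partial^nf$ has no variable of order less than $M$. By the bound on the total order, all its variables have order in $[M,M+mw]$.

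Take $M=s(mw+1)$ for $s=1,2,\dots$. We obtain leading monomials $g_1,g_2,\dots$ of elements of $\operatorname{gr}I$, in pairwise disjoint sets of variables. Each $g_s$ has $m$ factors, and $\deg g_s\le Cs$ for a constant $C$.

Every nonzero monomial divisible by some $g_s$ is again a leading monomial of an element of $\operatorname{gr}I$. Thus $\operatorname{ch}V-\operatorname{ch}I$ is at most the generating function of the monomials divisible by no $g_s$.

*Step 3: the estimate.* Give each monomial the probability equal to its value under (5) divided by $\operatorname{ch}V$. The exponents of distinct variables are then independent.

The value $\tau$ of $a^{(i)}$ satisfies $\exp(-2\epsilon(i+1))\le\tau<1$. An even variable has exponent at least $r$ with probability $\tau^r$. An odd variable occurs with probability $\tau/(1+\tau)\ge\tau/2$.

So for $s\le1/\epsilon$, a random monomial is divisible by $g_s$ with probability at least $c_0=2^{-m}\exp(-2C)$. These events are independent. Hence
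$$0\le1-\operatorname{ch}I/\operatorname{ch}V\le(1-c_0)^{\lfloor1/\epsilon\rfloor}.\qquad∎$$

## 4. Comparison with theta series

Let $\tilde\Delta_\kappa$ be the set of all non-isotropic roots $\alpha$, even or odd, with $\kappa_\alpha\in\mathbb Q_{>0}$. For $l\ge1$ and $r\in\mathbb Z$ define
$$b(l,r)=\sum_{\alpha\in\tilde\Delta_\kappa}\sigma_\alpha(r)e^{r\alpha}D^\infty_\alpha[\kappa_\alpha l-r],\qquad P=D^{-1}\sum_{l\ge1}\sum_{r\in\mathbb Z}q^{lr}b(l,r).$$
The term of $\alpha$ vanishes unless $r\ge\kappa_\alpha l-N$. So $P$ is a Laurent series in $q$.

**Lemma 3.** *We have*
$$DP=\sum_{\alpha\in\Delta_\kappa}\ \sum_{l\in u_\alpha\mathbb Z_{>0}}\ \sum_j(q^le^\alpha)^{\kappa_\alpha l-j}D_\alpha^\infty[j]. \tag{6}$$
*Moreover, $P=\sum_{\alpha\in\Delta_\kappa^+}(1-\Theta_\alpha)$, and $P\in\mathbb Z[\Lambda]((q))$.*

*Proof.* Let $\alpha\in\Delta_\kappa$. If $\alpha/2$ is a root, its term with indices $(l',r')$ equals
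$$(-1)^{r'+1}q^{lr}e^{r\alpha}D_\alpha^\infty[\kappa_\alpha l-r],\qquad (l,r)=(2l',r'/2).$$
The terms with even $r'$ cancel the terms of $\alpha$ with even $l$. Whether or not $\alpha/2$ is a root, we are left with the terms $q^{lr}e^{r\alpha}D^\infty_\alpha[\kappa_\alpha l-r]$ for $l\ge1$ and $r\in(l+1)\eta_\alpha+\mathbb Z$. By (1), only $j=\kappa_\alpha l-r\in\eta_\alpha+\mathbb Z$ contributes. This condition is equivalent to $u_\alpha\mid l$, which proves (6).

Put $X=q^le^\alpha$. Then
$$X^{-\langle\nu,\alpha^\vee\rangle}e^\nu=q^{l\langle s_\alpha\nu,\alpha^\vee\rangle}e^{s_\alpha\nu}.$$
Since $s_\alpha D=-D$, the inner sum in (6) is $X^{\kappa_\alpha l}D_\alpha(X^{-1})=-X^{\kappa_\alpha l}D_\alpha(q^l)$. So $\alpha$ and $-\alpha$ together contribute $1-\Theta_\alpha$ to $P$.

Since $w\Theta_\alpha=\Theta_{w\alpha}$ and $\Theta_{-\alpha}=\Theta_\alpha$, the series $P$ is $W$-invariant. By (3), each coefficient of $P$ is a Laurent polynomial divided by the Weyl denominator of $\Delta_{\bar0}$. That Laurent polynomial is $W$-anti-invariant, hence divisible by the Weyl denominator. ∎

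**Lemma 4.** *We have $J-P=A/B$, where $A\in\mathbb Z[\Lambda][q^{\pm1}]$ and $B$ is a finite product of factors $1+q^ne^\mu$ with $n\in\mathbb Z$, $\mu\in\Lambda$.*

*Proof.* Call a $\mathcal K$-valued function on a coset of $\mathbb Z$ *recurrent* if its integer translates span a finite-dimensional space over $\mathcal K$. Equivalently, it satisfies a nontrivial linear recurrence with constant coefficients. Recurrent functions form a vector space. A recurrent function that vanishes for all large arguments is zero, as one sees by running the recurrence backwards.

*Non-isotropic roots.* By (2), the differences $D_\alpha[j]-D_\alpha^\infty[j]$ and $D_\alpha[j]-D_\alpha^0[j]$ are recurrent in $j$. Suppose $\kappa_\alpha\in\mathbb Q$ and fix $r$. Then their values at $j=\kappa_\alpha l-r$ are recurrent in $l\in\mathbb Z$, because translating $l$ by the denominator of $\kappa_\alpha$ translates $j$ by an integer.

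*Isotropic roots.* The series $D$ is a finite linear combination of series
$$e^\lambda\sum_{m}\prod_{\gamma\in\Delta^+_{\bar1}}(-e^{-\gamma})^{m_\gamma},\qquad m_\gamma\in\mathbb Z_{\ge0}.$$
A term belongs to $E_\beta(l)$ exactly when $\kappa l+\sum_\gamma m_\gamma(\gamma,\beta)=(\lambda,\beta)$. After choosing a $\mathbb Q$-basis of the span of its coefficients, this equation becomes a finite system of integer linear equations in $(l,m)$.

The generating function of the non-negative integer solutions of such a system is a polynomial divided by a product of factors $1-(\text{nonconstant monomial})$ [S, Ch. I, §§2–3]. Hence $\sum_{l\ge0}E_\beta(l)x^l\in\mathcal K(x)$. So for large $l$, $E_\beta(l)$ agrees with a recurrent function $\tilde E_\beta(l)$ on $\mathbb Z$.

*Large $l$.* Choose $l_0\geq1$ such that $E_\beta(l)=\tilde E_\beta(l)$ for all isotropic $\beta$ and all $l\ge l_0$, and such that $|\kappa_\alpha|l_0>N$ for all non-isotropic $\alpha$. Note that $l_0$ does not depend on $r$.

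Fix $r\ge1$. Non-isotropic roots with $\kappa_\alpha\notin\mathbb Q$ do not contribute to $a(l,r)$. If $\kappa_\alpha\in\mathbb Q_{<0}$ and $l\ge l_0$, then $D^0_\alpha[\kappa_\alpha l-r]=0$. So for $l\ge l_0$,
$$\begin{aligned}a(l,r)-b(l,r)={}&\sum_{\kappa_\alpha\in\mathbb Q_{>0}}\sigma_\alpha(r)e^{r\alpha}(D_\alpha-D_\alpha^\infty)[\kappa_\alpha l-r]\\&+\sum_{\kappa_\alpha\in\mathbb Q_{<0}}\sigma_\alpha(r)e^{r\alpha}(D_\alpha-D_\alpha^0)[\kappa_\alpha l-r]\\&+\sum_{(\beta,\beta)=0}(-1)^{r+1}e^{r\beta}\tilde E_\beta(l).\end{aligned}$$
The right side is recurrent in $l$. The left side vanishes for large $l$, by Lemma 1 and the definition of $N$. Hence $a(l,r)=b(l,r)$ for all $l\ge l_0$ and $r\ge1$. Also $b(l,r)=0$ for $l\ge l_0$ and $r\le0$. Thus only the finitely many $l<l_0$ contribute to $D(J-P)$.

*Small $l$.* Fix such an $l$ and a root $\alpha$, and put $X=q^le^\alpha$. If $\alpha$ is isotropic, it contributes $E_\alpha(l)X/(1+X)$ to $DJ$.

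If $\alpha$ is non-isotropic, then $\sigma_\alpha(r)$ is constant on its nonzero terms, since $\langle\Lambda,\alpha^\vee\rangle\subset2\mathbb Z$ for odd $\alpha$. Its contributions to $DJ$ and $DP$ are therefore either zero or, respectively,
$$\pm\sum_{j\le\kappa_\alpha l-1}X^{\kappa_\alpha l-j}D_\alpha[j]\qquad\text{and}\qquad\pm\sum_jX^{\kappa_\alpha l-j}D^\infty_\alpha[j].$$
By (2), both become finite sums after multiplication by $B_\alpha(X^{-1})$.

So $B(J-P)\in\mathcal K[q^{\pm1}]$ for some $B$ of the stated form. Its coefficients lie in $\mathbb Z[\Lambda]$, because those of $J$ and $P$ do. ∎

From now on assume $0<|\gamma(\xi)|<1$ for all roots $\gamma$. Fix the values of the $e^\nu$ as in (5). Then the series $(\operatorname{ch}V)^{\pm1}$, $\Psi$ and $\Theta_\alpha$ converge on the punctured disc $0<|q|<\min_{\gamma\in\Delta}e^\gamma$. For $\Theta_\alpha$ this follows from (3) and $\kappa_\alpha>0$. By the inequality in Lemma 1, $J$ converges there too. This disc contains $\exp(-\epsilon)$, so we may evaluate our identities at (5).

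**Lemma 5.** *For $\alpha\in\Delta_\kappa$, the value of $\Theta_\alpha$ at (5) is negligible.*

*Proof.* View $D$ as a meromorphic function on $\operatorname{Hom}(\Lambda,\mathbb C)$. Put $u=u_\alpha$, $\xi_0=\xi-\frac12\alpha(\xi)\alpha^\vee$, and
$$g(s)=\exp(-\epsilon\kappa_\alpha s^2)\,D(\epsilon\xi_0-\epsilon s\alpha^\vee).$$
Completing the square gives
$$\Theta_\alpha=\frac{\exp(\epsilon\kappa_\alpha\alpha(\xi)^2/4)}{D(\epsilon\xi)}\sum_{s\in u\mathbb Z-\alpha(\xi)/2}g(s).$$
The prefactor is $O(\epsilon^{-|\Delta_{\bar0}^+|})$. We apply Poisson summation to the sum, with $\hat g(y)=\int_{\mathbb R}g(s)\exp(-2\pi isy)\,ds$.

Since $s_\alpha\xi_0=\xi_0$ and $s_\alpha D=-D$, the function $g$ is odd. So $\hat g(0)=0$.

Choose $\delta>0$ such that $\kappa_\alpha\delta<\pi/u$ and $\delta|\langle\beta,\alpha^\vee\rangle|\le\pi/2$ for all odd $\beta$. On the strip $|\operatorname{Im}s|\le\delta/\epsilon$, each factor in the denominator of $D$ has absolute value at least $\sqrt2$. So $g$ is holomorphic there. For $\epsilon\le1$ it satisfies
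$$|g(s)|\le C\exp\big(\kappa_\alpha\delta^2/\epsilon-\epsilon\kappa_\alpha(\operatorname{Re}s)^2+C\epsilon|\operatorname{Re}s|\big),$$
with $C$ independent of $\epsilon$. Shifting the contour to the appropriate edge of the strip gives, for integers $m\ne0$,
$$|\hat g(m/u)|\le C'\epsilon^{-1/2}\exp\Big(\frac{\kappa_\alpha\delta^2-2\pi|m|\delta/u}{\epsilon}\Big)\le C'\epsilon^{-1/2}\exp\Big(-\frac{\pi|m|\delta}{u\epsilon}\Big).$$
The sum of these bounds over $m\ne0$ is negligible. ∎

## 5. Proof of Theorem A

### Finiteness and part 3

Evaluate at (5). By Lemmas 3 and 5, $P-|\Delta_\kappa^+|$ is negligible. By Lemma 4, $J-P=A/B$. Since $B$ takes positive values, $A/B$ is a real-analytic function of $\epsilon$ on all of $\mathbb R$. Hence $J$ is bounded as $\epsilon\to0^+$.

By Lemma 2, every nonzero $F^i$ with $i\ge1$ contributes to $J$ a positive term tending to $1$. So the depth $d$ is finite, and $J-d$ is negligible.

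The analytic function $A/B-(d-|\Delta_\kappa^+|)$ is therefore negligible. All its Taylor coefficients at $\epsilon=0$ vanish, so it is zero. The points $(\epsilon,\epsilon\xi)$ fill a nonempty open set, so $A=(d-|\Delta^+_\kappa|)B$ as Laurent polynomials. We obtain the formal identity
$$J=P+d-|\Delta_\kappa^+|=d-\sum_{\alpha\in\Delta_\kappa^+}\Theta_\alpha. \tag{7}$$
This is part 3.

### Part 2

Let $0\ne I\subset F^d$ be a submodule. Since $F^{d+1}=0$, the module $F^d$ has a non-degenerate invariant form. The orthogonal complement $I^\perp\subset F^d$ is a submodule. At $\xi=0$ we have
$$\operatorname{ch}I+\operatorname{ch}I^\perp=\operatorname{ch}F^d\le\operatorname{ch}V.$$
Lemma 2 forces $I^\perp=0$, so $I=F^d$. Thus $F^d$ is irreducible.

By the same lemma, any two nonzero submodules of $V$ have nonzero intersection. So each of them contains $F^d$.

### Part 1

The series $J$ has no $q^0$ term. By (7), the coefficient $P_0$ of $q^0$ in $P$ is the constant $|\Delta_\kappa^+|-d$. By the definition of $P$,
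$$P_0=\sum_{l\ge1}\sum_{\alpha\in\tilde\Delta_\kappa}(-1)^{p(\alpha)}\,[v^{\kappa_\alpha l}]\,\frac{D_\alpha(v)}{D}. \tag{8}$$
Here coefficients are taken in the expansion at $v=\infty$, and the sum is finite. We compute this constant by a specialization, which is the character version of the Duflo–Serganova reduction [DS].

Put $\Lambda_S=\Lambda\cap\mathbb QS$. Let $\varphi:\mathbb Z[\Lambda]\to\mathbb Z[\Lambda/\Lambda_S]$ be the ring homomorphism sending $z_\mu$ to the class of $\mu$. Extend it to fractions whose denominators have nonzero image. The lattice $\Lambda_S$ contains no non-isotropic root. So $\varphi$ is defined on every coefficient of the expansion of (3).

If $(\alpha,\beta)\ne0$ for some $\beta\in S$, then (3) has $1-z_{\beta}$ or $1-z_{-\beta}$ as a factor of its numerator. So $\varphi$ kills it.

Now let $\alpha\perp S$, so that $\alpha\in\Delta'$. Then $n_\gamma$ and $\varphi(z_\gamma)$ depend only on the coset $\gamma+\Lambda_S$. Also $n_\gamma>0$ implies $\varphi(z_\gamma)\neq1$.

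Suppose $(\gamma,\beta)\ne0$ for some $\beta\in S$, and let $e_{\pm\beta}$ be root vectors. The odd operator $\operatorname{ad}(e_\beta+e_{-\beta})$ preserves the sum of the root spaces with roots in $\gamma+\Lambda_S$. Its square acts there by a nonzero multiple of $(\gamma,\beta)$. So this coset contains equally many even and odd roots, and their factors in (3) cancel after applying $\varphi$.

Only the factors with $\gamma\in\Delta'$ remain. Hence $P_0=\varphi(P_0')$, where $P_0'$ is the expression (8) formed for $\Delta'$.

Let $W'$ and $D'$ be the Weyl group and denominator of $\Delta'$. Weyl's denominator formula gives $D'=\sum_{w\in W'}\det(w)e^{w\rho'}$. For type $\mathfrak{osp}(1|2n)$ this is the formula for $B_n$, because
$$\frac{e^\gamma-e^{-\gamma}}{e^{\gamma/2}+e^{-\gamma/2}}=e^{\gamma/2}-e^{-\gamma/2}.$$
Therefore
$$D'P_0'=\sum_{w\in W'}\det(w)e^{w\rho'}\sum_{\substack{\alpha\in\Delta'\cap\tilde\Delta_\kappa\\ (w\rho',\alpha)\in\kappa\mathbb Z_{>0}}}(-1)^{p(\alpha)}.$$
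The inner sum does not depend on $w$, so it equals $P'_0$.

Finally, $(\rho',\alpha)=\kappa l$ means $\langle\rho',\alpha^\vee\rangle=\kappa_\alpha l$. When this holds with $l\ge1$, we have $\alpha\in\tilde\Delta_\kappa$ if and only if $\alpha\in\Delta'_+$. So $P_0$ is the sum appearing in part 1, and $d=|\Delta_\kappa^+|-P_0$. ∎

## 6. Proof of Theorem B

Let $\mathfrak g$ have positive defect. The following is immediate from the lists of roots:

$(*)$ *No isotropic root is orthogonal to a whole irreducible component of $\Delta_{\bar0}$.*

The $W$-orbit of an even root spans its component. So $(*)$ also shows that each even root is non-orthogonal to some isotropic root.

**Lemma 6.** *If $\Delta_\kappa=\emptyset$, then $d=0$. If $|\Delta^+_\kappa|=1$, then $d=1$. Otherwise $d\ge2$.*

*Proof.* All roots in the sum in Theorem A(1) lie in $\Delta'\cap\tilde\Delta_\kappa$. If $|\Delta_\kappa^+|\le1$, this set is empty by $(*)$. This gives the first two claims.

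In general $d\ge|\Delta_\kappa^+\setminus\Delta'|$. Fix $\beta\in S$. By $(*)$, each component of $\Delta_\kappa$ contains a root $\alpha$ not orthogonal to $\beta$. So $d\ge2$ if there are two or more components.

If a component has rank at least two, it also contains a root $\alpha'\ne\pm\alpha$ with $(\alpha,\alpha')\ne0$. Then one of $\alpha'$ and $s_\alpha\alpha'$ is not orthogonal to $\beta$, and again $d\ge2$. ∎

It remains to exclude $F^1=F^2=\dots=F^d$ when $d\ge2$. As in [HR], we isolate one coefficient of the Jantzen sum in high degree.

**Lemma 7.** *Suppose $\Delta_\kappa\neq\emptyset$, and let $\ell$ be a prime. Then the coefficient of some $q^ne^\mu$ in $DJ$ is not divisible by $\ell$.*

*Proof.* Fix $\alpha\in\Delta_\kappa$. We first show that $D_\alpha^\infty[j]\not\equiv0\pmod\ell$ for infinitely many $j$.

Suppose not, and work over an algebraic closure of the fraction field of $\mathcal R/\ell\mathcal R$. By (2), the Laurent polynomial $B_\alpha(v)$ divides $\prod_{\gamma\in\Delta^+_{\bar0}}(1-v^{-n_\gamma}e^{-\gamma})$. Choose a positive isotropic root $\beta$ with $n_\beta\ne0$, and choose $v_0$ with $v_0^{n_\beta}=-e^{-\beta}$. Then $B_\alpha(v_0)=0$, so $v_0^{n_\gamma}=e^{-\gamma}$ for some even root $\gamma$. Hence $e^{-n_\beta\gamma}=\pm e^{-n_\gamma\beta}$, that is, $n_\beta\gamma=n_\gamma\beta$. This is impossible because $\gamma$ is not isotropic.

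We can therefore fix $j<-N$ and a monomial $e^\nu$ whose coefficient in $D^\infty_\alpha[j]$ is not divisible by $\ell$. For large $l\in u_\alpha\mathbb Z$ put
$$r=\kappa_\alpha l-j,\qquad n=lr,\qquad\mu=\nu+r\alpha.$$
We claim that $(\alpha,l,j)$ is the only triple in (6) contributing to $q^ne^\mu$.

Suppose $(\alpha',l',j')$ contributes, and put $r'=\kappa_{\alpha'}l'-j'$. Then $l'r'=n$, so $r'>0$. Moreover,
$$\langle\mu,\alpha'^\vee\rangle=j'+2r'=\kappa_{\alpha'}l'+r'\ge2\sqrt{\kappa_{\alpha'}n}. \tag{9}$$
Suppose a given $\alpha'$ occurs for arbitrarily large $l$. Dividing (9) by $l$ and passing to the limit gives
$$\langle\alpha,\alpha'^\vee\rangle\ge2\sqrt{\kappa_{\alpha'}/\kappa_\alpha}.$$
Thus $\langle\alpha,\alpha'^\vee\rangle>0$ and $\langle\alpha,\alpha'^\vee\rangle\langle\alpha',\alpha^\vee\rangle\ge4$. In the reduced root system $\Delta_{\bar0}$ this forces $\alpha'=\alpha$.

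So for large $l$ only $\alpha'=\alpha$ occurs. By (9) and $l'r'=lr$, the pairs $\{\kappa_\alpha l',r'\}$ and $\{\kappa_\alpha l,r\}$ have the same sum and product. They are therefore equal. Either $(l',j')=(l,j)$, or $j'=-j>N$. In the second case $D_\alpha^\infty[j']=0$. This proves the claim.

Since $n>0$, identity (7) shows that $DJ$ and $DP$ have the same coefficient of $q^ne^\mu$. By the claim, it is not divisible by $\ell$. ∎

*Proof of Theorem B.* We apply Lemma 6. If $\Delta_\kappa=\emptyset$, then $d=0$, so $F^1=0$.

If $\Delta_\kappa=\{\pm\alpha\}$, then $d=1$. So $F^1$ is irreducible by Theorem A(2), and Theorem A(3) is the character formula.

Otherwise $d\ge2$. If $F^1=F^d$, then $DJ=d\cdot D\operatorname{ch}F^1/\operatorname{ch}V$ has all its coefficients in $d\mathbb Z$. This contradicts Lemma 7. Hence $0\ne F^d\subsetneq F^1$. ∎

## 7. Minimal $W$-algebras

Let $\theta$ be an even highest root, with $(\theta,\theta)=2$. We use the following result.

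> **Theorem** ([GK1, Theorem 9.1.2]; see also [GK3, §1]). For $k\ne-h^\vee$, the vertex algebra $W^k(\mathfrak g,f_\theta)$ is simple if and only if either $V^k$ is irreducible, or $k\in\mathbb Z_{\ge0}$ and $V^k$ has length two.

*Proof of Corollary C.* For $k\in\mathbb Z_{\ge0}$ the module $V^k$ is reducible, since $(e_\theta t^{-1})^{k+1}$ applied to the vacuum is singular. By the quoted theorem and Theorem B, each of the first two conditions is equivalent to $|\Delta_\kappa^+|=1$.

In this normalization $h^\vee$, and hence $\kappa$, is rational. If $\kappa>0$, then $\Delta_\kappa$ is the set of even roots of positive rational square length, and it contains $\pm\theta$. This proves the corollary for $\kappa>0$.

If $\kappa<0$, then $h^\vee<0$. This happens only in the following cases.

| $\mathfrak g$ | $\theta$ is a root of | $h^\vee$ | $\Delta_\kappa$ is the root system of |
|---|---|---|---|
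| $\mathfrak{sl}(m\vert n)$ | $\mathfrak{sl}_m$, $m\ge2$ | $m-n<0$ | $\mathfrak{sl}_n$, $n\ge3$ |
| $\mathfrak{osp}(m\vert2n)$ | $\mathfrak{so}_m$, $m\ge4$ | $m-2n-2<0$ | $\mathfrak{sp}_{2n}$, $n\ge2$ |
| $\mathfrak{osp}(m\vert2n)$ | $\mathfrak{sp}_{2n}$ | $n+1-m/2<0$ | $\mathfrak{so}_m$, $m\ge5$ |
| $F(4)$ | $\mathfrak{sl}_2$ | $-2$ | $\mathfrak{so}_7$ |
| $G(3)$ | $\mathfrak{sl}_2$ | $-3/2$ | $G_2$ |

In each case $|\Delta_\kappa^+|>1$, so all three conditions fail. ∎

In positive defect and at non-critical $k\in\mathbb Z_{\ge0}$, the simple universal minimal $W$-algebras are therefore exactly those in the next table. In every row $\theta$ is the root of a summand $\mathfrak{sl}_2=\mathfrak{sp}_2$ of $\mathfrak g_{\bar0}$. For $D(2,1;a)$, the even roots have square lengths $2$, $-2/(1+a)$ and $-2a/(1+a)$.

| $\mathfrak g$ | simple if and only if | range proved in [GK3] |
|---|---|---|
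| $\mathfrak{sl}(2\vert m)$, $m\ge1$, $m\ne2$ | $k\ge m-1$ | $k\ge2m-1$ |
| $\mathfrak{spo}(2\vert m)$, $m\ge3$ | $k>m/2-2$ | $k\ge m-1$ |
| $\mathfrak{psl}(2\vert2)$ | $k\ge1$ | $k\ge3$ |
| $D(2,1;a)$ | $k\ge1$ and $a\notin\mathbb Q_{<0}$ | $k\ge3$ and $a\in\mathbb R_{>0}$ |
| $G(3)$ | $k\ge2$ | $k\ge6$ |
| $F(4)$ | $k\ge3$ | $k\ge7$ |

The levels $k\notin\mathbb Z_{\ge0}$ are covered by [GK1, HR]. Defect zero and the critical level are covered by [GK1, GK3]. The classification of simple universal minimal $W$-algebras is thus complete.

## References

[DS] M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, arXiv:math/0507198.

[GK1] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007), 621–677.

[GK2] M. Gorelik, V. Kac, *Characters of (relatively) integrable modules over affine Lie superalgebras*, Jpn. J. Math. 10 (2015), 135–235.

[GK3] M. Gorelik, V. Kac, *On simplicity of universal minimal W-algebras*, arXiv:2307.14220.

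[GK4] M. Gorelik, V. Kac, *(Quasi-)admissible modules over symmetrizable Kac–Moody superalgebras*, arXiv:2512.00460.

[HR] C. Hoyt, S. Reif, *Simplicity of vacuum modules over affine Lie superalgebras*, arXiv:0806.2605.

[J] J. C. Jantzen, *Moduln mit einem höchsten Gewicht*, Lecture Notes in Math. 750, Springer, 1979.

[JSW] C. Jiang, J. Song, T. Wu, *Maximal ideals of universal affine vertex algebras*, arXiv:2612.10317.

[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[S] R. Stanley, *Combinatorics and commutative algebra*, 2nd ed., Birkhäuser, 1996.
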